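\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slt}{\operatorname{sl}(2,\C)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal Gevrey order of nilpotent normal forms]
{Optimal Gevrey order and divergence of the normal form for vector fields with a nilpotent linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gevrey-$\alpha$ vector field on $\C^n$ whose linear part $N\neq0$ satisfies $N^{k+1}=0$. Bonckaert and Verstringe proved that the inner product normal form procedure yields Gevrey-$(1+\alpha)$ series, and they expected divergence for analytic $X$. We show that these series are Gevrey-$\max(\alpha,1-\frac{2}{3k})$, and that this order is optimal for every $k$ and $\alpha$. For analytic $X$ they always converge if $N$ has rank one, and they diverge generically for every other $N$. For every $\alpha>0$, a modified procedure normalizes $X$ without any loss of Gevrey order.
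\end{abstract}

\maketitle

\section{Introduction and statement of the results}

We study the growth of the coefficients in the normal form of a singular vector field on $\C^n$ with a nilpotent linear part. The dimension and the Jordan type are arbitrary. The formal theory goes back to \cite{Ta,Be,CS,El} and is presented in \cite{Mu}.

Let us recall what is known about convergence. In the plane, the reduction to the Takens form can be made analytically \cite{SZ1,Lo}. In higher dimension, Str\'o\.zyna and \.Zo{\l}\k{a}dek \cite{SZ2} gave an example in which their reduction to a generalized Takens form diverges. That form uses a complementary space different from the one below.

For the inner product normal form, Iooss and Lombardi \cite{IL} and Lombardi and Stolovitch \cite{LS} obtained Gevrey-$1$ estimates and exponentially small remainders for a Jordan block of size $2$ or $3$. Bonckaert and Verstringe \cite{BV} treated all nilpotent linear parts by means of $\slt$. They showed that a Gevrey-$\alpha$ field has a Gevrey-$(1+\alpha)$ normalization, with no loss if the field is formally linearizable. They also expressed the belief that their normal form diverges in general when $\alpha=0$. Later Stolovitch and Verstringe \cite{SV} proved convergence when the normal form is $N+fN^*$, where $N$ is the linear part and $f$ is a first integral of $N$ and $N^*$.

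Our aim is to find the best Gevrey order in the theorem of \cite{BV} and to settle the question of divergence. After a linear change of coordinates, a nilpotent linear field $N\ne0$ is a direct sum of blocks
\begin{equation}\label{eq:block}
\sum_{i=1}^{k_j}\sqrt{i(k_j+1-i)}\;x_{i+1}\frac{\partial}{\partial x_i}
\end{equation}
of sizes $k_j+1\geq1$. We put $k=\max k_j$ and $M=N^*$. A \emph{normalization} of $X=N+R$ is a pair of formal series $\Phi=\id+U$, $Y=N+R'$ such that
\[
X\circ\Phi=D\Phi\cdot Y,\qquad [M,R']=0.
\]
Here $R,U,R'$ have no constant or linear terms. Exactly one normalization satisfies $U\in\Im(\ad M)$. It is the one studied in \cite{BV}, where our $\Phi$ is written $\Phi^{-1}$, and we call it \emph{distinguished}. A series is Gevrey-$\alpha$ if its coefficients of order $l$ are bounded by $C^{l+1}l!^\alpha$.

The fields $N$ and $M$ generate a copy of $\slt$. Let $\mu$ be the smallest highest weight in its representation on quadratic vector fields. We have $\mu\in\{0,1,2\}$, and $\mu=0$ if $N$ has a block of size one. Define
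\[
\theta(N)=\frac{3k-2}{3k+\mu}\quad\text{if }\operatorname{rank}N\geq2,\qquad
\theta(N)=0\quad\text{if }\operatorname{rank}N=1.
\]

\begin{theorem}\label{thm:upper}
Let $\alpha\geq0$. The distinguished normalization of a Gevrey-$\alpha$ vector field $X=N+R$ is Gevrey-$\max(\alpha,\theta(N))$. In particular it is Gevrey-$\max(\alpha,1-\frac2{3k})$, and it converges if $X$ is analytic and $N$ has rank one.
\end{theorem}

Let $\mathcal B$ be the Banach space of analytic perturbations $R=\sum_{\delta\ge1} R_\delta$ with $\sum\|R_\delta\|<\infty$, in the notation of section \ref{sec:back}.

\begin{theorem}\label{thm:lower}
Let $\operatorname{rank}N\geq2$. For all $R$ outside a meagre subset of $\mathcal B$, both series $\Phi$ and $Y$ of the distinguished normalization of $N+R$ diverge, and neither is Gevrey-$\gamma$ for any $\gamma<1/6$. Moreover, neither is Gevrey-$\gamma$ for any $\gamma<\theta(N)$ in each of the following cases:
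\begin{enumerate}
\item[(a)] $N^2=0$;
\item[(b)] $N$ has a block of size one and at least two blocks of size $k+1$;
\item[(c)] $N$ has a block of size one, and $k\geq6$ is even;
\item[(d)] $k\geq8$ is divisible by $4$.
\end{enumerate}
\end{theorem}

A field that is already in normal form has $Y=X$, so the order $\alpha$ cannot be lowered either. Hence $\max(\alpha,1-\frac2{3k})$ is the optimal order for every $k$ and every $\alpha$. For two or more coupled Takens--Bogdanov blocks the optimal order is $\max(\alpha,\frac14)$. For a single block of size $n=9,13,17,\dots$ it is $\max(\alpha,1-\frac{2}{3(n-1)})$.

If one gives up the condition on $U$, the loss disappears for all $\alpha>0$.

\begin{theorem}\label{thm:free}
Let $\alpha>0$. Every Gevrey-$\alpha$ vector field $X=N+R$ has a Gevrey-$\alpha$ normalization.
\end{theorem}

Since $\theta(N)<1$, the remainder $e^{-w/\varepsilon}$ of \cite{IL,BV} improves as well.

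\begin{theorem}\label{thm:rem}
Let $X=N+R$ be analytic and $\operatorname{rank}N\geq2$. There are $C,w>0$ such that, for each small $\varepsilon>0$, suitable truncations $\Phi^0,Y^0$ of the distinguished normalization satisfy
\[
\sup_{|x|\leq\varepsilon}\big|(D\Phi^0)^{-1}\cdot X\circ\Phi^0-Y^0\big|\leq C\exp\big(-w\,\varepsilon^{-1/\theta(N)}\big).
\]
\end{theorem}

We do not prove that $\theta(N)$ is attained for each individual Jordan type. For a single block of size $3$, for instance, our proofs place the optimal order for analytic fields between $1/3$ and $1/2$. Also, theorem \ref{thm:lower} concerns the distinguished normalization only and does not assert that the others diverge.

Section \ref{sec:back} describes the procedure, and section \ref{sec:repr} collects the facts on $\slt$ that we need. The estimates are in section \ref{sec:est} and the divergent examples in section \ref{sec:ex}. The theorems are deduced in section \ref{sec:proofs}.

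\section{Background and notation}\label{sec:back}

\subsection{Setting}
A vector field has \emph{degree} $\delta$ if its components are homogeneous polynomials of degree $\delta+1$. These fields form a space $\cV_\delta$. We write $[V,W]=DW\cdot V-DV\cdot W$.

As in \cite{LS,BV}, monomials are orthogonal and $\|x^a\|^2=a!/|a|!$. For vectors and matrices the squares of the norms of the entries are added. This is the Euclidean norm of the associated symmetric tensor. Hence it is submultiplicative, and $Z\in\cV_\delta$ satisfies $\|DZ\|=(\delta+1)\|Z\|$ and $|Z(x)|\le\|Z\||x|^{\delta+1}$. A series $Z=\sum_{\delta\geq1} Z_\delta$ is Gevrey-$\alpha$ if and only if $\|Z_\delta\|\leq (C\delta^{\alpha})^\delta$ for some $C$. Put $\|Z\|_\rho=\sum\rho^\delta\|Z_\delta\|$, and likewise for matrices. Contraction of tensors gives
\begin{equation}\label{eq:comp}
\|R\circ(\id+U)\|_\rho\leq\sum_\delta\rho^\delta\|R_\delta\|(1+\|U\|_\rho)^{\delta+1}.
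\end{equation}

Let $\sN,\sM$ be the Lie derivatives along $N,M$. They are adjoint to each other and, together with $[\sN,\sM]$, define a representation of $\slt$ \cite[section 4]{BV}. Let $\pi_+$ and $\pi_-$ be the orthogonal projections onto $\Ker\sN$ and $\Ker\sM$. Let $K$ be the inverse of $\sN:\Im\sM\to\Im\sN$, extended by zero on $\Ker\sM$. Then
\[
\sN K=I-\pi_-,\qquad K\sN=I-\pi_+,\qquad \pi_+K=\pi_+\sM=0 .
\]

\subsection{The normal form procedure}
The conjugacy equation reads
\begin{equation}\label{eq:conj}
\sN U+R'=R\circ(\id+U)-DU\cdot R'.
\end{equation}
The distinguished $U$ and $R'$ are found, degree by degree, by applying $K$ and $\pi_-$ to the right hand side. Thus $U_\delta$ and $R'_\delta$ are polynomials of degree at most $\delta$ in $R_1,\dots,R_\delta$.

For the estimates we double the degree at each step, as in the Newton method of \cite{SV}. Let $U^0$ and $R^0\in\Ker\sM$ have terms of degrees $1,\dots,p-1$ and satisfy \eqref{eq:conj} in these degrees. Let $\cE$ be the part of degree $\geq p$ of $R\circ(\id+U^0)-DU^0\cdot R^0$. We work in $\cV_p\oplus\dots\oplus\cV_{2p-1}$, discard all higher terms, and put
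\[
F=(I+DU^0)^{-1}\cE,\qquad \cT_1W=K[R^0,W],\qquad \cT_2W=\pi_+(DU^0\cdot W).
\]
Both operators raise the degree.

\begin{lemma}\label{lem:newton}
Let $\chi\in\{0,1\}$ and $W=(I+\cT_1+\chi\cT_2)^{-1}KF$. Then
\[
U=U^0+W+DU^0\cdot W,\qquad R'=R^0+\pi_-(F-[R^0,W])
\]
satisfy \eqref{eq:conj} in degrees $<2p$. If $\chi=1$, then $\pi_+U=\pi_+U^0$.
\end{lemma}

\begin{proof}
With $\Phi^0=\id+U^0$ and $Y^0=N+R^0$ we have $X\circ\Phi^0=D\Phi^0\cdot Y^0+\cE$. Differentiating this identity along $W$, we find in degrees $<2p$
\[
X\circ\Phi-D\Phi\cdot Y=\cE-D\Phi^0\cdot\big(\sN W+[R^0,W]+R'-R^0\big).
\]
Applying $\sN$ to the equation $W+\cT_1W+\chi\cT_2W=KF$ gives $\sN W=(I-\pi_-)(F-[R^0,W])$, so the right hand side vanishes. Applying $\pi_+$ to it gives the last assertion.
\end{proof}

We iterate this for $p=1,2,4,\dots$. The choice $\chi=1$ produces the distinguished normalization, and $\chi=0$ will give theorem \ref{thm:free}. Both constructions commute with dilations, which multiply the terms of degree $\delta$ by $t^\delta$.

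\section{Representations of $\slt$}\label{sec:repr}

\subsection{Types}
Our representations are orthogonal sums of finite dimensional ones, with $\sM=\sN^*$. A vector has \emph{type} $(i,j)$ if it has weight $i-j$ and lies in the isotypic component of highest weight $i+j$. Different types are orthogonal. The space $\Ker\sN$ corresponds to $j=0$, and $\Ker\sM$ to $i=0$.

On type $(i,j)$ we have $\sN\sM=i(j+1)$. So for $i\geq1$ the operators $\sM$ and $K$ map type $(i,j)$ to type $(i-1,j+1)$, and they multiply norms by $(i(j+1))^{1/2}$ and $(i(j+1))^{-1/2}$ respectively. In particular $\|K\|\le1$, and for $v$ of type $(m,0)$ and $l\le m$,
\begin{equation}\label{eq:K}
K^lv=\frac{(m-l)!}{m!\,l!}\sM^lv,\qquad \|\sM^lv\|=l!\binom ml^{1/2}\|v\|.
\end{equation}

The highest weights in $\cV_\delta$ are at most $k(\delta+2)$. Quadratic polynomials in the largest block have the highest weights $2k,2k-4,\dots$. One of these is within distance $2$ of $k$, and within distance $1$ if $k=1$. The Clebsch--Gordan rule therefore gives
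\begin{equation}\label{eq:mu}
\mu\leq\min(2,3k-2).
\end{equation}
It also gives $\mu=0$ if $4$ divides $k$.

\begin{lemma}\label{lem:prod}
Let $\ast$ be an equivariant bilinear map with $\|a\ast u\|\leq\|a\|\|u\|$, and let $u$ have type $(i,j)$.
\begin{enumerate}
\item[(a)] If $a$ has type $(0,\nu)$, then $a\ast u$ is a sum of vectors of types $(i-s,j+\nu-s)$ with $0\leq s\leq\nu$.
\item[(b)] If all highest weights occurring in $a$ are at most $L$, then
\[
\|\pi_+(a\ast u)\|\leq2^L\binom{i+j}{j}^{-1/2}\|a\|\|u\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Clebsch--Gordan rule. From $\pi_+\sM=0$ and the Leibniz rule we get
\begin{equation}\label{eq:move}
\pi_+(a\ast\sM^jv)=(-1)^j\pi_+(\sM^ja\ast v).
\end{equation}
On type $(i',j')$ with $j\le i'$ and $i'+j'\leq L$, the operator $\sM^j$ has norm $j!\binom{i'}j^{1/2}\binom{j'+j}{j}^{1/2}\leq j!\,2^L$. Now write $u=\sM^jv$ with $v$ of type $(i+j,0)$ and use \eqref{eq:K}.
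\end{proof}

\subsection{Binary forms}
Let $\cA$ be the algebra of polynomial functions of $\xi,\bar\xi$ on the unit sphere of $\C^2$, with the normalized $L^2$ product and the operators
\[
\sN=\xi_2\partial_{\bar\xi_1}-\xi_1\partial_{\bar\xi_2},\qquad \sM=\bar\xi_1\partial_{\xi_2}-\bar\xi_2\partial_{\xi_1}.
\]
This is the coordinate ring of $SL(2,\C)$ with the regular representation. Its vectors of type $(m,0)$ are the binary forms of degree $m$ in $\xi$. We use the classical transvectants (see \cite{Ol})
\[
(P,Q)_r=\Omega^r\big(P(\xi)Q(\xi')\big)\big|_{\xi'=\xi},\qquad \Omega=\partial_{\xi_1}\partial_{\xi_2'}-\partial_{\xi_2}\partial_{\xi'_1}.
\]

\begin{lemma}\label{lem:forms}
Let $P,P'$ be forms of degree $L$, and let $Q$ be a form of degree $m$.
\begin{enumerate}
\item[(a)] If $r\leq\min(L,m)$, then $\pi_+(P\,\sM^rQ)=\frac{(L+m-2r+1)!}{(L+m-r+1)!}(P,Q)_r$. For larger $r$ the left hand side is zero.
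\item[(b)] Let $r\leq2\min(a,b)$. Then $((\xi_1\xi_2)^a,(\xi_1\xi_2)^b)_r$ is zero for odd $r$, and a positive multiple of $(-1)^{r/2}(\xi_1\xi_2)^{a+b-r}$ for even $r$.
\item[(c)] Let $r+r'=L$ and $m=j+r$ with $j\geq0$. The map $Q\mapsto(P',(P,Q)_r)_{r'}$ has trace $(-1)^{r'}\binom{j+L+1}{L+1}(P,P')_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the sphere $\|\xi^a\|^2=a!/(|a|+1)!$. Hence $\pi_+(\bar\xi^aH)=\frac{(l-|a|+1)!}{(l+1)!}\partial^aH$ for a form $H$ of degree $l\ge|a|$. Apply this with $l=L+m-r$ and $|a|=r$, and note that $(\partial_{\xi_1}+\partial_{\xi_1'})\partial_{\xi_2'}-(\partial_{\xi_2}+\partial_{\xi_2'})\partial_{\xi_1'}=\Omega$. The vanishing follows from \eqref{eq:move}.

(b) Say $a\leq b$. The coefficient in question is $r!$ times the coefficient of $z^r$ in $f(z)f(-z)$, where
\[
f(z)=\sum_t\binom at\binom bt t!\,z^t=a!\,z^aL_a^{(b-a)}(-1/z).
\]
The Laguerre polynomial $L_a^{(b-a)}$ has $a$ positive roots $c_i$, so $f(z)f(-z)=\prod_i(1-c_i^2z^2)$.

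(c) The trace is an $SL(2,\C)$-invariant bilinear form in $P,P'$, hence a multiple of $(P,P')_L$. For $P=\xi_1^L$ and $P'=\xi_2^L$ we have $(P,P')_L=L!^2$. The monomial $\xi_1^a\xi_2^{m-a}$ is then an eigenvector with eigenvalue $(-1)^{r'}L!^2\binom{m-a}r\binom{a+r'}{r'}$. Summing over $a$ gives the formula.
\end{proof}

The last coordinate $y_j$ of the $j$-th block \eqref{eq:block} has type $(k_j,0)$. Given forms $\varphi_j$ of degrees $k_j$, there is a unique equivariant algebra homomorphism
\[
\ev:\C[x]\longrightarrow\cA,\qquad \ev(y_j)=\varphi_j.
\]
It is the restriction of polynomials to the $SL(2,\C)$-orbit of the point $(\varphi_j)_j$, and its norm in degree $\delta$ is at most $C^\delta$. Forms $\varphi_j$ that we do not specify are taken to be zero.

\section{Estimates for the normal form procedure}\label{sec:est}

\subsection{The linearized equation}
The operator $\cT_1$ costs a factor $p$, but it lowers the weight. The operator $\cT_2$ raises the weight by at most $3k-2$ per unit of degree. We balance these two effects with a norm that depends on the type.

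\begin{proposition}\label{prop:res}
Let $\gamma>0$ and $\chi\in\{0,1\}$, with $\gamma\geq\frac{3k-2}{3k+\mu}$ if $\chi=1$. For every small $\eta>0$ there are $\varepsilon_0,p_0,C>0$ with the following property. Suppose that $p\geq p_0$, $\chi\pi_+U^0=0$, $\|R^0_1\|+\|R_2^0\|\leq\varepsilon_0$ and
\begin{equation}\label{eq:hyp}
\|U^0_\delta\|,\ \|R^0_\delta\|\leq\min(\delta,p/2)^{\gamma\delta}\qquad(1\le\delta<p).
\end{equation}
Then $\|(I+\cT_1+\chi\cT_2)^{-1}Z\|_\rho\leq Cp^2e^{\eta p}\|Z\|_\rho$, where $\rho=(3p/4)^{-\gamma}$.
\end{proposition}

\begin{proof}
If $\chi=1$, put $\beta=1/(3k+\mu)$ and $\theta=(3k-2)\beta$. If $\chi=0$, put $\beta=1/2$ and $\theta=0$, and replace $\mu$ by $0$ in this proof. By \eqref{eq:mu}, in both cases
\begin{equation}\label{eq:par}
\beta(\mu+1)\leq\tfrac12,\qquad 1-\beta(\mu+2)=\theta\leq\gamma,\qquad 1-2\beta\leq2\gamma .
\end{equation}
Hypothesis \eqref{eq:hyp} says that
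\begin{equation}\label{eq:hyp2}
\rho^\delta\|U^0_\delta\|,\ \rho^\delta\|R^0_\delta\|\leq\min\Big(\frac{4\delta}{3p},\frac23\Big)^{\gamma\delta}.
\end{equation}
Define $\psi(i)=\prod_{l=1}^i\max(1,\eta p/l)^\beta$. This function is nondecreasing, and
\begin{equation}\label{eq:psi}
1\leq\psi\leq e^{\eta p/2},\qquad \psi(a+b)\leq\psi(a)\psi(b)\leq\binom{a+b}{a}^{\beta}\psi(a+b).
\end{equation}
Let $W_{\delta,i,j}$ be the component of $W$ of degree $\delta$ and type $(i,j)$, and put
\[
\|W\|_*=\sum_{\delta,i,j}\rho^\delta\,\frac{\psi(i)}{\psi(j)}\,\|W_{\delta,i,j}\|.
\]
There are $O(p^2)$ types, so $e^{-\eta p/2}\|W\|_\rho\leq\|W\|_*\leq Cp^2e^{\eta p/2}\|W\|_\rho$. It is therefore enough to prove that $\cT_1$ and $\chi\cT_2$ have norm at most $1/4$ for $\|\cdot\|_*$. We may test this on a homogeneous $W$ of a single type $(i,j)$. Below, $C$ does not depend on $\eta$, $p$ or $\delta$.

\emph{The operator $\cT_2$, for $\chi=1$.} Since $U^0_\delta\in\Im\sM$, its weights are at most $k(\delta+2)-2\leq w_\delta:=(3k-2)\delta$. The component of $DU^0_\delta$ of weight $w$ sends $W$ to type $(m,0)$ with $m=i-j+w$. We use \eqref{eq:psi}. If $i\geq j$, then
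\[
\frac{\psi(m)\psi(j)}{\psi(i)}\leq\psi(w_\delta)\frac{\psi(i-j)\psi(j)}{\psi(i)}\leq\psi(w_\delta)\binom{i+j}j^{1/2}.
\]
If $i<j$, the same quotient is at most $\psi(m)\psi(j-i)\leq2^{w_\delta}\psi(w_\delta)$. By lemma \ref{lem:prod}(b), the contribution of $U_\delta^0$ to the norm of $\cT_2$ is thus at most $C^\delta\psi(w_\delta)\rho^\delta\|U^0_\delta\|$.

Suppose $\delta\leq\sqrt\eta\,p$. For $l\leq w_\delta$ we have $\max(1,\eta p/l)\leq(3k-2)\sqrt\eta\,p/l$, so that $\psi(w_\delta)\leq(e\sqrt\eta\,p/\delta)^{\theta\delta}$. By \eqref{eq:hyp2} and $\gamma\geq\theta$, the contribution is at most $(C\eta^{\theta/2})^\delta$.

Suppose $\delta>\sqrt\eta\,p$. We bound the quotient by $e^{\eta p}\leq e^{\sqrt\eta\,\delta}$ and do not use the lemma. The contribution is then at most $C\delta^2e^{\sqrt\eta\,\delta}(2/3)^{\gamma\delta}$. The sum over all $\delta$ is less than $1/4$ if $\eta$ is small and $p\geq p_0(\eta)$.

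\emph{The operator $\cT_1$.} Put $\mu'=\mu$ if $\delta=1$ and $\mu'=0$ if $\delta\geq2$. A component $a$ of $R^0_\delta$ has type $(0,\nu)$ with $\mu'\leq\nu\leq k(\delta+2)$, and $\|[a,W]\|\leq3p\|a\|\|W\|$. By lemma \ref{lem:prod}(a), the types in $K[a,W]$ are
\[
(i',j')=(i-s-1,\ j+\nu-s+1),\qquad 0\le s\le\nu,
\]
and $K$ contributes the factor $((i'+1)j')^{-1/2}$. Now
\[
\frac{\psi(i')\psi(j)}{\psi(j')\psi(i)}=\prod_{l=i'+1}^{i}\min\Big(1,\frac l{\eta p}\Big)^\beta\prod_{l=j+1}^{j'}\min\Big(1,\frac l{\eta p}\Big)^\beta .
\]
Both products are nonempty, and together they have $\nu+2$ factors. We keep $\mu'+2$ of them, at least one from each product, choosing the smallest values of $l$. At most $\mu'+1\le3$ come from either product. Hence the quotient is at most
\[
(\eta p)^{-\beta(\mu'+2)}\big(3(i'+1)j'\big)^{\beta(\mu'+1)}\leq(\eta p)^{-\beta(\mu'+2)}\big(3(i'+1)j'\big)^{1/2}.
\]
So $R^0_\delta$ contributes at most $C\eta^{-1}\delta^2p^{1-\beta(\mu'+2)}\rho^\delta\|R^0_\delta\|$. By \eqref{eq:par} and \eqref{eq:hyp2}, the norm of $\cT_1$ is at most
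\[
C\eta^{-1}\Big(\|R^0_1\|+\|R^0_2\|+p^{2\gamma}\sum_{\delta\geq3}\delta^2(\delta/p)^{3\gamma}(2/3)^{\gamma(\delta-3)}\Big)\leq C\eta^{-1}(\varepsilon_0+p^{-\gamma}).
\]
This is less than $1/4$ for suitable $\varepsilon_0$ and $p_0$.
\end{proof}

\subsection{Linear parts of rank one}
Here $K$ is essentially an integration, and an argument of Cauchy--Kovalevskaya type applies. Compare \cite{SZ1} for the plane, and the big denominators of \cite{St}.

\begin{proposition}\label{prop:one}
If $N$ has rank one and $X$ is Gevrey-$\alpha$, $\alpha\geq0$, then the distinguished normalization is Gevrey-$\alpha$.
\end{proposition}

\begin{proof}
Write $N=y\partial_x$ in coordinates $(x,y,z_1,\dots,z_{n-2})$. Let $|Z|$ be the sum of the moduli of the coefficients of $Z$. The \emph{level} $\nu\geq-1$ of a monomial field is its exponent of $x$, diminished by one for a multiple of $\partial_x$. The operators $\sM$ and $K$ raise the level by one, $\pi_-$ preserves it, and $\sM$ is injective on level $-1$. So $U$ and $R'$ contain only levels $\nu\geq0$.

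We claim that on level $\nu$
\begin{equation}\label{eq:level}
|KZ|\leq C|Z|/(\nu+2),\qquad|\pi_-Z|\leq C|Z|.
\end{equation}
Monomials in $z$ factor out. The field $K(x^\nu y^i\partial_{z_l})$ equals $x^{\nu+1}y^{i-1}\partial_{z_l}/(\nu+1)$ for $i\geq1$, and zero for $i=0$. Put $\langle a,b\rangle_{\nu,i}=x^\nu y^i(ax\partial_x+by\partial_y)$. For $\nu\geq0$ and $i\geq1$, the operator $K$ inverts the bijection
\[
\sN\langle a,b\rangle_{\nu+1,i-1}=\langle(\nu+2)a-b,(\nu+1)b\rangle_{\nu,i}.
\]
The remaining cases are $K(x^\nu\partial_y)=0$ and
\[
K\langle a,b\rangle_{\nu,0}=\frac{b-a}{\nu+2}\,x^{\nu+1}\partial_y,\qquad K(y^i\partial_x)=\frac{ixy^{i-1}\partial_x-y^i\partial_y}{i+1}.
\]
This proves the first inequality. The second follows from $\pi_-=I-\sN K$.

The function $\omega(\delta,\nu)=\delta!^{-\alpha}\binom{\delta+\nu}\nu^{-1}$ is submultiplicative on pairs of nonnegative integers, and $\omega(\delta,\nu+1)=\frac{\nu+1}{\delta+\nu+1}\omega(\delta,\nu)$. For $Z\in\cV_\delta$ with parts $Z^\nu$ of level $\nu$, and $l=0,1$, put $|Z|_l=\sum_{\nu\ge-l}\omega(\delta,\nu+l)|Z^\nu|$. Let $P=R\circ(\id+U)$ and $Q=DU\cdot R'$. Then $U=K(P-Q)$, $R'=\pi_-(P-Q)$, and $Q$ has only levels $\geq0$. By \eqref{eq:level},
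\[
c_\delta:=(\delta+1)|U_\delta|_0+|R'_\delta|_0\leq C(\delta+1)|P_\delta|_1+C|Q_\delta|_0.
\]
Degrees and levels add in the products that make up $P$ and $Q$, and $\delta+1$ is submultiplicative too. Therefore $c(t)=\sum_{\delta\geq1}c_\delta t^\delta$ is dominated, coefficient by coefficient, by $G(t,c(t))$, where
\[
G(t,c)=C\sum_{\delta\geq1}(\delta+1)\delta!^{-\alpha}|R_\delta|\,t^\delta(1+c)^{\delta+1}+Cc^2.
\]
The function $G$ is analytic near $(0,0)$, where $G=\partial_cG=0$. By induction, $c(t)$ is dominated by the analytic solution of $c=G(t,c)$ that vanishes at $0$. Since $\nu\le\delta+1$, we have $\binom{\delta+\nu}\nu\leq2^{2\delta+1}$, and the proposition follows.
\end{proof}

\section{Construction of some divergent examples}\label{sec:ex}

\subsection{The first variation of the normal form}
Let $A,B,g$ be polynomial vector fields with terms of degree $\geq1$, such that $\sN A=\sM A=\sN g=0$. Then $\ad A$ commutes with $\sN$, $\sM$, $K$ and $\pi_\pm$. For $h$ of type $(m,0)$ define
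\begin{equation}\label{eq:T}
Th=\sum_{r=1}^m\frac{(m-r+1)!}{m!\,(r-1)!}\,\pi_+\big(DB\cdot\sM^r(\ad A)^{r-1}h\big).
\end{equation}
Let $X_\varepsilon$ be the image of $N-A$ under the local diffeomorphism $\id+\sM B-\varepsilon g$. This is an analytic family. Let $(\Phi_\varepsilon,Y_\varepsilon)$ be its distinguished normalization, and let $\dot Y$ be the derivative of $Y_\varepsilon$ at $\varepsilon=0$.

\begin{lemma}\label{lem:var}
Let $h^{(m)}$ be the part of weight $m$ of $\sum_{q\geq0}T^qg$. The part of weight $-m$ of $\dot Y$ is $K^m(\ad A)^{m+1}h^{(m)}$.
\end{lemma}

\begin{proof}
Write $\Phi_\varepsilon=(\id+\sM B-\varepsilon g)\circ\Psi_\varepsilon$. By uniqueness, $\Psi_0=\id$ and $Y_0=N-A$. Let $W$ be the derivative of $\Psi_\varepsilon$ at $0$, and put $h=\pi_+W$. Differentiating $(N-A)\circ\Psi_\varepsilon=D\Psi_\varepsilon\cdot Y_\varepsilon$ gives $\dot Y=-\sN W+[A,W]$. As $\dot Y\in\Ker\sM$, applying $K$ and $\pi_-$ yields
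\[
W=\sum_{l\geq0}(K\ad A)^lh,\qquad \dot Y=\pi_-[A,W].
\]
The derivative $W+D(\sM B)\cdot W-g$ of $\Phi_\varepsilon$ is annihilated by $\pi_+$. By \eqref{eq:move} and \eqref{eq:K}, this means $h=g+\pi_+(DB\cdot\sM W)=g+Th$.
\end{proof}

We call $\gamma\geq0$ \emph{excluded} if $\dot Y$ fails to be Gevrey-$\gamma$ for some choice of $A,B,g$. In the rest of this section $c>0$ denotes constants that do not depend on $q$.

\subsection{Radial vector fields}

\begin{proposition}\label{prop:rad}
Let $\operatorname{rank}N\geq2$. Every $\gamma<1/6$ is excluded. If $N^2=0$, every $\gamma<\theta(N)$ is excluded.
\end{proposition}

\begin{proof}
Suppose that $P$ is a homogeneous polynomial of degree $d$ and type $(2a,0)$, with $a\geq1$, and that $\Delta$ is a homogeneous invariant of degree $s\ge1$. Suppose also that $\ev P=(\xi_1\xi_2)^a$ and $\ev\Delta=1$. We show that every $\gamma<a/(d+sa)$ is excluded. Replacing $P$ by a power, we may assume that $a$ is even and that $\gamma<(a-1)/(d+s(a-1))$.

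Let $E=\sum x_i\partial_{x_i}$, which is invariant. Take $A=\Delta E$, $B=PE$ and $g=\Delta PE$. For homogeneous $w$ we have
\[
[A,wE]=(\deg w-s)\Delta wE,\qquad DB\cdot wE=(d+1)PwE.
\]
So if $w$ has type $(m,0)$ and $\deg w>s$, the $r$-th term of $T(wE)$ is $\Delta^{r-1}\pi_+(P\,\sM^rw)E$ multiplied by the positive number
\[
(d+1)\frac{(m-r+1)!}{m!\,(r-1)!}\prod_{t=0}^{r-2}\big(\deg w+(t-1)s\big).
\]
Let $w_qE$ be the part of weight $2a$ of $T^qg$. It is a sum over sequences $(r_1,\dots,r_q)$ with $\sum r_t=qa$, and it has degree $d+s+q(d+s(a-1))$. By lemma \ref{lem:forms}(a,b), every sequence contributes to $\ev w_q$ a nonnegative multiple of $(-1)^{qa/2}(\xi_1\xi_2)^a$. The sequence $(a,\dots,a)$ contributes at least $c^qq!^{a-1}$, because $\deg w-s\geq t$ at its $t$-th step. By lemma \ref{lem:var}, $\dot Y$ has norm at least $c^qq!^{a-1}$ in a degree $q(d+s(a-1))+O(1)$. Hence $\gamma$ is excluded.

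It remains to find $P$ and $\Delta$. By lemma \ref{lem:forms}(a,b), the following choices work up to constant factors. The first block is a largest one.
\begin{itemize}
\item For $k$ even take $\varphi_1=(\xi_1\xi_2)^{k/2}$, $P=y_1$ and $\Delta=\pi_+(P\,\sM^kP)$. Then $a/(d+sa)=k/(2k+2)\geq1/3$.
\item For $k\geq3$ odd take $\varphi_1=\xi_1^k+\xi_2^k$, for which $(\varphi_1,\varphi_1)_2=2k^2(k-1)^2(\xi_1\xi_2)^{k-2}$. Take $P=\pi_+(y_1\sM^2y_1)$ and $\Delta=\pi_+(P\,\sM^{2k-4}P)$. The bound is $(k-2)/(4k-6)\geq1/6$.
\item For $k=1$ there are two blocks of size two. Take $\varphi_1=\xi_1$, $\varphi_2=\xi_2$ and $P=y_1y_2$. If there is a block of size one, let $\Delta$ be its coordinate, with $\ev\Delta=1$. The bound is $1/3=\theta(N)$. Otherwise all weights in $\cV_1$ are odd, so $\mu=1$, and $\Delta=\pi_+(y_1\sM y_2)$ gives $1/4=\theta(N)$.\qedhere
\end{itemize}
\end{proof}

\subsection{A trace computation}
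To reach $\theta(N)$ for $k\geq2$ we need a quadratic field $B$ of the largest possible weight $L=3k\geq6$. The positivity argument is no longer available, and we rule out cancellation by computing a trace.

Consider a block of size $k+1$, with last coordinate $y$, and let $v=\partial/\partial x_1$. Let $\cF$ be the space of forms of degree $k$ in auxiliary variables $t_1,t_2$, on which $\sN$ and $\sM$ act as zero. We extend $\ev$ to fields with components in this block by
\[
\ev(w\,\sM^jv)=\ev(w)\,\sM^j(\xi_1t_1+\xi_2t_2)^k\in\cA\otimes\cF .
\]
This map is equivariant. The vectors $\sM^j(\xi_1t_1+\xi_2t_2)^k$, $0\le j\le k$, are multiples of $(\xi_1t_1+\xi_2t_2)^{k-j}(\bar\xi_1t_2-\bar\xi_2t_1)^j$, so they form a basis of $\cA\otimes\cF$ over $\cA$. The map $W\mapsto dy(W)\,v$ corresponds under $\ev$ to
\[
\Theta(\xi):\cF\to\cF,\qquad Q\mapsto Q(-\xi_2,\xi_1)\,(\xi_1t_1+\xi_2t_2)^k,
\]
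up to a nonzero constant that we shall absorb in $B$.

For a form $\varphi$ of degree $k$ and an $\cF$-valued form $u$ of degree $m$ in $\xi$, put
\[
S_{\varphi,r}u=\frac{(m-r+1)!}{m!\,(r-1)!}\pi_+(\varphi\,\Theta\,\sM^ru)\quad(r\le m),\qquad S_\varphi=\sum_{r=1}^LS_{\varphi,r},
\]
with $S_{\varphi,r}u=0$ for $r>m$. Let $\mathcal H$ be the Hilbert space of sums $\sum u_m$ of such forms, with squared norm $\sum\|u_m\|_{L^2}^2/m!$. Let $\mathcal H_0$ be its part of even degree.

\begin{lemma}\label{lem:trace}
The operators $S_{\varphi,r}$ are Hilbert--Schmidt on $\mathcal H$. If $(\varphi_1,\varphi_2)_k\neq0$, then $S_{\varphi_2}S_{\varphi_1}$ has a nonzero eigenvalue on $\mathcal H_0$.
\end{lemma}

\begin{proof}
The operator $S_{\varphi,r}$ maps degree $m$ to degree $m+L-2r$. By \eqref{eq:move} its $L^2$ norm there is $O(m^{1-r})$, so its norm in $\mathcal H$ is $O(m^{1-L/2})$. The first claim follows from $\sum m\cdot m^{2-L}<\infty$. Thus $S=S_{\varphi_2}S_{\varphi_1}$ is of trace class on $\mathcal H_0$. By Lidskii's theorem \cite{Si} its trace is the sum of its eigenvalues, so it suffices to prove that $\tr S\neq0$.

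The diagonal blocks of $S$ come from $S_{\varphi_2,r'}S_{\varphi_1,r}$ with $r+r'=L$, acting in even degrees $m=j+r$, $j\geq0$. By lemma \ref{lem:forms}(a), such a block is
\[
u\mapsto\frac{(j+1)!^2\,(j+r+1)(j+r'+1)}{(r-1)!\,(r'-1)!\,(j+L+1)!^2}\,\big(\varphi_2\Theta,(\varphi_1\Theta,u)_r\big)_{r'}.
\]
Apply lemma \ref{lem:forms}(c) to the matrix entries. With
\[
\Lambda=\Omega^L\big(\varphi_1(\xi)\varphi_2(\xi')\tr(\Theta(\xi)\Theta(\xi'))\big),
\]
we obtain
\[
\tr S=\frac{(-1)^L\Lambda}{(L+1)!\,(L-2)!}\sum_{j\geq0}(-1)^j\frac{(j+1)\,(j+1)!}{(j+L+1)!}\,b_j,
\]
where
\begin{align*}
b_j&=\sum_{r\equiv j\ (2)}\binom{L-2}{r-1}(j+r+1)(j+L-r+1)\\
&=2^{L-3}\Big((j+2)(j+L)+\tfrac14(L-2)(L-3)\Big).
\end{align*}
Here the sum over one parity is half of the full sum, because $L-2>2$. The ratio of the moduli of two consecutive terms of the series is at most
\[
\frac{(j+2)^2}{(j+1)(j+L+2)}\cdot\frac{(j+3)(j+L+1)}{(j+2)(j+L)}<\frac{(j+2)(j+3)}{(j+1)(j+L)}\leq1.
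\]
So the alternating series has a positive sum.

Finally, $\tr(\Theta(\xi)\Theta(\xi'))=(-1)^k[\xi,\xi']^{2k}$, where $[\xi,\xi']=\xi_1\xi_2'-\xi_2\xi_1'$. On polynomials $f$ of bidegree $(k,k)$, the invariant functional $f\mapsto\Omega^L([\xi,\xi']^{2k}f)$ is a multiple of $\Omega^kf$. The multiple is nonzero, as one sees from $f=[\xi,\xi']^k$ and Cayley's identity $\Omega[\xi,\xi']^l=l(l+1)[\xi,\xi']^{l-1}$. Hence $\Lambda\neq0$.
\end{proof}

We also need some classical facts on binary forms (see \cite{MFK} for stability). A generic pair of forms of degree $k\geq2$, or a generic single form of degree $k\geq5$, has a closed $SL(2,\C)$-orbit. Its stabilizer is $\{\pm I\}$ for even $k$ and trivial for odd $k$. For such a choice $\ev$ maps $\C[x]$ onto the even part of $\cA$, or onto $\cA$, respectively. By complete reducibility we conclude:
\begin{equation}\label{eq:onto}
\text{each $\cF$-valued form of even degree $m$ is $\ev h$ for a field $h$ of type $(m,0)$.}
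\end{equation}
Here $h$ is polynomial and depends only on the blocks concerned.

\begin{proposition}\label{prop:bc}
In cases (b) and (c) of theorem \ref{thm:lower}, with $k\geq2$, every $\gamma<1-2/L$ is excluded.
\end{proposition}

\begin{proof}
Let $z$ be the coordinate of a block of size one, and let $A=z^2\partial_z$. In case (b) take $B=\frac12(y_1^2v_2+y_2^2v_1)$, where the indices refer to two largest blocks, and a generic pair $\varphi_1,\varphi_2$. In case (c) take $B=\frac12y_1^2v_1$ and a generic $\varphi_1=\varphi_2$. In both cases $(\varphi_1,\varphi_2)_k\neq0$. Put $S=S_{\varphi_2}S_{\varphi_1}$.

By lemma \ref{lem:trace}, $(I-\zeta S)^{-1}$ has a pole. Hence so has one of its matrix coefficients between homogeneous forms. By \eqref{eq:onto}, there are thus a homogeneous field $g_0$ of some type $(m_0,0)$, with components in the first block, and an integer $m$ with the following property. For infinitely many $q$, the part $u_q$ of degree $m$ of $S^q\ev g_0$ has norm at least $c^q$.

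Take $g=z^2g_0$. On all fields that occur, $\ad A$ acts as $z^2\partial_z$ on the coefficients and commutes with $DB$. A term of weight $m$ in $T^{2q}g$ has $\sum_{t=1}^{2q}(L-2r_t)=m-m_0$. So $\ad A$ has been applied to it exactly $l=q(L-2)+(m_0-m)/2$ times. The part of weight $m$ of $T^{2q}g$ is therefore
\[
(l+1)!\,z^{l+2}g_q,\qquad \deg g_q=\deg g_0+2q,\quad \ev g_q=u_q,
\]
where $g_q$ does not depend on $z$. Different powers of $T$ give different degrees in the variables other than $z$, so they do not cancel. By lemma \ref{lem:var}, $\dot Y$ has norm at least $c^qq!^{L-2}$ in a degree $qL+O(1)$, for infinitely many $q$.
\end{proof}

\subsection{A single Jordan block}
Without the variable $z$ we localize near an invariant ray of $A$, along which $\ad A$ acts approximately as multiplication by the degree.

\begin{proposition}\label{prop:d}
In case (d) of theorem \ref{thm:lower}, every $\gamma<1-2/L$ is excluded.
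\end{proposition}

\begin{proof}
We use only one largest block, with $B=\frac12y^2v$, and we regard $\ev h$ as a polynomial function of $\varphi=\ev y$. Let $\varphi_0=(\xi_1\xi_2)^{k/2}$.

\emph{Passing to jets.} Let $A$ be the invariant quadratic field for which $A(y)$ is a multiple of $\pi_+(y\,\sM^{k/2}y)$. Under $\ev$ it becomes the derivation $\tilde A$ with respect to $\varphi$ along a multiple of $(\varphi,\varphi)_{k/2}$. By lemma \ref{lem:forms}(b), we can normalize $A$ so that $\tilde A$ agrees with the Euler field $\tilde E$ at $\varphi_0$. The invariant matrix $DA$ becomes an endomorphism $G_0(\varphi)$ of $\cF$ that does not depend on $\xi$.

By the same lemma there are multiples $\Delta_2,\Delta_3$ of the invariants $(\varphi,\varphi)_k$ and $(\varphi,(\varphi,\varphi)_{k/2})_k$ that equal $1$ at $\varphi_0$. Put $\lambda=\Delta_3/\Delta_2$ and $\kappa=\lambda^{-2}\tilde A\lambda$. Both equal $1$ at $\varphi_0$. For $h\in\Ker\sN$ of degree $\delta$, let $\hat h$ be the $J$-jet at $\varphi_0$ of $\lambda^{-\delta-1}\ev h$, where $J$ is chosen below. This function is annihilated by $\tilde E$, so
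\begin{equation}\label{eq:jet}
\widehat{[A,h]}=\big((\delta+1)\kappa+G\big)\hat h,\qquad G=\lambda^{-1}(\tilde A-\lambda\tilde E-G_0).
\end{equation}
The operator $G$ acts on jets because $\tilde A-\lambda\tilde E$ vanishes at $\varphi_0$. Consider the holomorphic family of compact operators
\[
\hat S=\lambda^{-1}\sum_r\kappa^{r-1}S_{\varphi,r}
\]
on $\mathcal H_0$, and let it act on $\mathcal H_0$-valued jets.

Let $\sigma=\lambda^{-2}\Delta_2=\lambda^{-3}\Delta_3$. For large $d$, the monomials in $\Delta_2,\Delta_3$ of degree $d$, divided by $\lambda^d$, include $J+1$ consecutive powers of $\sigma$. Their jets span the jets of all integer powers of $\sigma$. It follows that every $\hat h$ is also the jet of a field of the same type and of any prescribed large degree. As $\kappa\sigma^2\lambda^6$ is a polynomial invariant of degree $6$, it also follows that the linear span of the jets $\hat h$ is stable under $\hat S$.

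\emph{An invariant cone.} By lemma \ref{lem:trace}, $S_{\varphi_0}$ has a nonzero eigenvalue. Choose a circle around $0$ that avoids its spectrum and leaves this eigenvalue outside. Let $\Pi(\varphi)\neq0$ be the spectral projection of $\hat S$ for the exterior of the circle. It has finite rank and is holomorphic near $\varphi_0$. By \eqref{eq:onto}, applied to a nearby generic $\varphi$, some homogeneous $h$ has $\Pi\ev h\not\equiv0$. Fix $J$ so that $\Pi\hat h\neq0$.

In an equivalent norm on jets, $\hat S$ multiplies lengths by at least $c_2$ on $\Im\Pi$ and by at most $c_1<c_2$ on $\Ker\Pi$. Every operator close enough to $\hat S$ then preserves the cone $\|u-\Pi u\|\leq\|\Pi u\|$, and multiplies $\|\Pi u\|$ by at least $c_2/2$ on it. Some iterate $u=\hat S^l\hat h\neq0$ lies in this cone. It has finitely many components $u_m$ of weight $m$.

\emph{Growth.} For large $q_0$, choose $g=\sum g_m$, where $g_m$ has type $(m,0)$, degree $(q_0L-m)/2$ and jet $(\deg g_m)!\,u_m$. Each application of $T$ raises the degree, and it raises twice the degree plus the weight by $L$. So the part $h_{q,m}$ of weight $m$ of $T^{q-q_0}g$ has degree $\delta=(qL-m)/2$, and it vanishes unless $\delta\geq q$. Put
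\[
u^{(q)}=\frac{(q-1)!}{(q_0-1)!}\Big(\frac L2\Big)^{q-q_0}\sum_m\frac{\hat h_{q,m}}{\delta!}.
\]
Then $u^{(q_0)}=u$. By \eqref{eq:T} and \eqref{eq:jet}, $u^{(q+1)}=\hat S_qu^{(q)}$. Here $\hat S_q$ is obtained from $\hat S$ by replacing $\kappa^{r-1}S_{\varphi,r}$, on the weights with $\delta\geq q$, by
\[
\frac{qL}{2(\delta+r)}\,S_{\varphi,r}\Big(\kappa+\frac G{\delta+r-1}\Big)\cdots\Big(\kappa+\frac G{\delta+1}\Big).
\]
The factors next to $S_{\varphi,r}$ are uniformly bounded, and their product tends to $\kappa^{r-1}$ for fixed $m$. The norm of $S_{\varphi,r}$ on weight $m$ tends to zero as $m\to\infty$. Hence $\hat S_q\to\hat S$ in norm.

If $q_0$ is large, all $u^{(q)}$ therefore lie in the cone, and $\|\Pi u^{(q)}\|\geq c^q$. Since $\Pi$ has finite rank, its norm on the weights $m>m_1$ is small for large $m_1$. So for each $q$ some $m\leq m_1$ has $\|\hat h_{q,m}\|\geq c^qq!^{L/2-1}$. For large $q$, \eqref{eq:jet} shows that $(\ad A)^{m+1}$ preserves this bound. The map $h\mapsto\hat h$ has norm at most $C^\delta$ in degree $\delta$. By lemma \ref{lem:var} and \eqref{eq:K}, $\dot Y$ has norm at least $c^qq!^{L/2-1}$ in a degree $qL/2+O(1)$.
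\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of theorems \ref{thm:upper} and \ref{thm:free}]
In rank one, theorem \ref{thm:upper} is proposition \ref{prop:one}. For the other cases of theorem \ref{thm:upper} take $\chi=1$ and $\gamma=\max(\alpha,\theta(N))$. For theorem \ref{thm:free} take $\chi=0$ and $\gamma=\alpha$.

Fix $\eta$ in proposition \ref{prop:res} with $e^\eta<(4/3)^\gamma$, and let $p_1\geq p_0$ be a large power of two, independent of $X$. After a dilation we may assume that $\|R_1'\|+\|R_2'\|\leq\varepsilon_0$, that \eqref{eq:hyp} holds for $p=p_1$, and that $\|R_\delta\|\leq4^{-\delta}(3\delta/8)^{\gamma\delta}$ for all $\delta$.

Assume \eqref{eq:hyp} for a power of two $p\geq p_1$, and let $\rho=(3p/4)^{-\gamma}$. By \eqref{eq:hyp2} and dominated convergence, $\|U^0\|_\rho$, $\|DU^0\|_\rho$ and $\|R^0\|_\rho$ are at most $1/2$ if $p_1$ is large. Also $\rho^\delta\|R_\delta\|\leq4^{-\delta}$ for $\delta<2p$, so \eqref{eq:comp} gives $\|F\|_\rho\leq C$. Proposition \ref{prop:res} yields $\|W\|_\rho\leq Cp^2e^{\eta p}$. By lemma \ref{lem:newton}, for $p\leq\delta<2p$,
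\[
\|U_\delta\|,\ \|R'_\delta\|\leq Cp^3e^{\eta p}\rho^{-\delta}\leq Cp^3\big(e^\eta(3/4)^\gamma\big)^p\,p^{\gamma\delta}\leq p^{\gamma\delta},
\]
again if $p_1$ is large. This is \eqref{eq:hyp} for $2p$. Hence $\|U_\delta\|,\|R'_\delta\|\leq\delta^{\gamma\delta}$ for all $\delta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lower}]
We pass from one example to generic divergence by the method of Ilyashenko and P\'erez-Marco; see \cite{PM}. Let $\gamma$ be excluded. For an integer $C$, the set of $R\in\mathcal B$ with $\|R'_\delta\|\leq C^\delta\delta!^\gamma$ for all $\delta$ is closed. Suppose that it contains a ball.

A polynomial $f$ of degree at most $\delta$ in one variable satisfies $|f(t)|\leq|t|^\delta\max_{|s|\leq1}|f(s)|$ for $|t|\geq1$. Since $R'_\delta$ is a polynomial of degree at most $\delta$ in $R$, the same bounds then hold on every ball of $\mathcal B$, with another $C$. By Cauchy's inequality, every directional derivative of $R\mapsto R'$ is Gevrey-$\gamma$. After a dilation, the series $\dot Y$ of section \ref{sec:ex} is such a derivative, and we have a contradiction.

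Thus $Y$ is Gevrey-$\gamma$ only for $R$ in a meagre set. The same holds for $\Phi$, because $Y=(D\Phi)^{-1}\cdot X\circ\Phi$ is Gevrey-$\gamma$ whenever $\Phi$ is. It remains to let $\gamma$ run through the rational numbers excluded by propositions \ref{prop:rad}, \ref{prop:bc} and \ref{prop:d}. In cases (b), (c) and (d) we have $\mu=0$, so that $\theta(N)=1-\frac{2}{3k}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:rem}]
Let $\theta=\theta(N)$. Truncate the normalization to the degrees $<p$, and put $\rho=cp^{-\theta}$ with $c>0$ small and fixed. By theorem \ref{thm:upper}, $\|U^0\|_\rho$, $\|DU^0\|_\rho$ and $\|R^0\|_\rho$ are at most $1/2$. The remainder is $(I+DU^0)^{-1}\cE$, now with no terms discarded. By \eqref{eq:comp} its norm $\|\cdot\|_\rho$ is bounded independently of $p$, and its terms have degree $\geq p$. So it is at most $Ce^{-p}$ for $|x|\leq\rho/e$. We conclude by taking $p=\lfloor(c/(e\varepsilon))^{1/\theta}\rfloor$.
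\end{proof}

\end{document}
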